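\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Stable failure of the Morse-Sard theorem]
{Stable failure of the Morse-Sard and transversality theorems on
Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in infinite dimensions the Morse-Sard property cannot
always be recovered by a small smooth perturbation. For each integer
$p\geq 3$ we construct a polynomial $f$ on $\ell_p$ such that {\em
every real number is a critical value of $f+h$}, for every $C^p$
function $h$ whose first and $p$-th derivatives are small. The
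phenomenon already occurs on a ball, where each function $C^p$-close to
$f$ is nonconstant on a connected set of critical points. Hence Thom's
transversality theorem is false for real functions on $\ell_p$. For even
$p\geq 4$ we find the exact range of the approximate Morse-Sard theorem:
smooth mappings from $\ell_p$ to $\R^m$ can be approximated, together
with $k$ derivatives, by mappings without critical points if $k<p$,
whereas for $k\geq p$ one cannot in general make a single prescribed
value regular. We also give a stable counterexample for vector-valued
mappings on the Hilbert space.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

A point is {\em critical} for a differentiable mapping if the derivative
at that point is not surjective, and its image is then a {\em critical
value}. By the Morse-Sard theorem \cite{Morse, Sard}, the critical values
of a smooth mapping between Euclidean spaces form a null set.
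Differential topology uses this mostly through Thom's transversality
theorem \cite{Thom}. In its simplest case, that theorem says that a given
value can be made regular by a perturbation which is small together with
any number of derivatives.

In infinite dimensions there is a Morse-Sard theorem for Fredholm
mappings, due to Smale \cite{Smale}, but it does not cover real
functions. For these the statement is false, as Kupka \cite{Kupka}
showed. For instance, the cubic polynomial
    $$
    x\mapsto\sum_{n=1}^{\infty}\bigl(3\cdot 2^{-n/3}x_n^2-2x_n^3\bigr)
    $$
on $\ell_2$ has $[0,1]$ as its set of critical values; see \cite{BM}, and
\cite{LRT} for recent work on polynomial mappings. This example is
unstable. If we subtract $\delta\sum_n x_n/n$, with any $\delta>0$, all
its critical points disappear. So it leaves open the possibility that the
Morse-Sard property always holds {\em after a small perturbation}, which
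is all that transversality requires.

Results of this kind are called approximate Morse-Sard theorems. Eells
and McAlpin \cite{EM} approximated continuous mappings from the separable
Hilbert space into a Banach space, uniformly, by smooth mappings whose
critical values have empty interior. Azagra and Cepedello Boiso \cite{AC}
proved that for the target $\R^m$ the approximations can be chosen
without any critical point. Their theorem was extended to other domains
and targets in \cite{HJ, AJ, ADG}, in particular to $c_0$, $\ell_p$ and
$L^p$ for $1<p<\infty$, and recently to real-analytic approximations
\cite{Wang}. These results give no control of the derivatives. Moulis
\cite{Moulis} obtained an approximate Morse-Sard theorem between
separable Hilbert spaces with control of the first derivative, and
Garc\'{\i}a-Bravo \cite{GB} removed critical points on $c_0$ with the
same control.

We study here the question with control of higher derivatives, as in
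Thom's theorem, and we answer it in the negative. This happens even on
$\ell_4$, a separable reflexive space with a $C^\infty$ norm, on which
uniform approximation without critical points is always possible. To our
knowledge these are the first examples, on separable spaces, of smooth
real functions for which the Morse-Sard property fails stably. All spaces
below are real.

\begin{thm}\label{main}
Let $p\geq 3$ be an integer. There is a continuous polynomial
$f:\ell_p\longrightarrow\R$ of degree $p$ with the following property. If
$h:\ell_p\longrightarrow\R$ is of class $C^p$ and
\begin{equation}\label{small}
\|Dh(x)\|\leq\frac{1}{12},\qquad \|D^ph(x)\|\leq\frac{1}{12}
\end{equation}
for all $x$, then every real number is a critical value of $f+h$.
\end{thm}

This is obtained by taking $\xi=0$, $t=0$ and letting $a$ and $r$ tend to
infinity in the following local statement, which is our main result.

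\begin{thm}\label{local}
Let $p\geq 3$ be an integer and $X=\ell_p$. There are a continuous
polynomial $f:X\longrightarrow\R$ of degree $p$, with $f(0)=0$, and a
bounded linear surjection $\pi:X\longrightarrow\ell_p$ with the following
property. Let $B\subset X$ be the closed ball of center $0$ and radius
$r$. Let $h$ be a $C^p$ function on a neighborhood of $B$ satisfying
\eqref{small} on $B$, and put $g=f+h$. Suppose that $\xi\in X^*$,
$t\in\ell_p$ and $a>0$ satisfy
    $$
    \|\xi\|\leq\frac{1}{12},\qquad 8\,(1+a+\|t\|)\leq r.
    $$
Then there is a compact connected set $\Gamma\subset B$ such that
$Dg(x)=\xi$ and $\pi(x)=t$ for all $x\in\Gamma$, and
    $$
    g(\Gamma)=[\,g(0)-a,\ g(0)+a\,].
    $$
\end{thm}

The proof is in Section 2. The case $\xi=0$ shows that the phenomenon
found by Whitney \cite{Whitney}, a function which is not constant on a
connected set of critical points, occurs on an open set of smooth
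functions. None of these functions has isolated critical points, so no
notion of Morse function on $\ell_p$ that implies this property can be
generic. Their critical sets are not even $\sigma$-compact, because $\pi$
maps them onto sets containing a ball. Geometrically, the graph of $f$ and
the hyperplane $X\times\{0\}$ have a tangency which no small perturbation
of $f$ removes. This may be compared with Newhouse's persistent
tangencies \cite{Newhouse}, although here only two closed hypersurfaces
are involved.

Up to the values of the constants, these conclusions hold on every space
isomorphic to $\ell_p$, for example on the Sobolev spaces $W^{s,p}(\R^n)$
of noninteger order $s>0$ \cite[Section 2.11]{Triebel}. For even $p$, a
bump function carries the example to any metrizable smooth manifold
modelled on $\ell_p$. It also extends to other targets.

\begin{cor}\label{targets}
Let $f$ be as in Theorem \ref{local}, let $Z$ be a Banach space, and
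define $F:Z\times\ell_p\longrightarrow Z\times\R$ by $F(z,x)=(z,f(x))$.
There is $\delta>0$ with the following property. If $G$ is of class $C^p$
on $\{\|z\|<2,\ \|x\|<17\}$ and $\|D^j(G-F)\|\leq\delta$ there for
$0\leq j\leq p$, then every $(z_0,c)$ with $\|z_0\|\leq 1/2$ and
$|c|\leq 1/2$ is a critical value of $G$.
\end{cor}
\begin{proof}
We use the maximum norm on products and take $\delta\leq 1/2$. Write
$G(z,x)=(z+u(z,x),\,f(x)+v(z,x))$. For $\|x\|<17$ the contraction
$z\mapsto z_0-u(z,x)$ has a unique fixed point $\zeta(x)$ in the closed
unit ball. By the implicit function theorem $\zeta$ is of class $C^p$.
Differentiating $\zeta(x)=z_0-u(\zeta(x),x)$ repeatedly, we see that the
derivatives of $\zeta$ up to order $p$ are bounded by a constant depending
only on $p$. Hence $h(x)=v(\zeta(x),x)$ satisfies \eqref{small} if
$\delta$ is small, and $|h(0)|\leq 1/2$. Theorem \ref{local}, with $r=16$,
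$a=1$ and $t=0$, gives a critical point $x$ of $f+h$ with value $c$. Then
$G(\zeta(x),x)=(z_0,c)$. If the first component of
$DG(\zeta(x),x)(z',x')$ is zero, then $z'=D\zeta(x)x'$, and the second
component is $D(f+h)(x)x'=0$. So this derivative does not take the value
$(0,1)$.
\end{proof}

The spaces $\ell_p$ which have $C^\infty$ bump functions are those with
$p$ even. On all of them except the Hilbert space we can say exactly how
many derivatives an approximate Morse-Sard theorem can control. For an
open set $U\subseteq\ell_p$, call a subset of $C^\infty(U,\R^m)$ {\em
$C^k$-dense} if, for every $f\in C^\infty(U,\R^m)$ and every continuous
$\varepsilon:U\longrightarrow(0,+\infty)$, it contains some $\psi$ with
    $$
    \|D^j\psi(x)-D^jf(x)\|\leq\varepsilon(x)
    \qquad (x\in U,\ 0\leq j\leq k).
    $$

\begin{thm}\label{sharp}
Let $p\geq 4$ be even, let $U\subseteq\ell_p$ be open and nonempty, and
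let $m\geq 1$ and $k\geq 0$ be integers. The following are equivalent:
\begin{itemize}
\item[{(a)}] $k<p$;
\item[{(b)}] the mappings without critical points are $C^k$-dense in
$C^\infty(U,\R^m)$;
\item[{(c)}] the mappings whose set of critical values has empty interior
are $C^k$-dense;
\item[{(d)}] the mappings for which $0$ is not a critical value are
$C^k$-dense.
\end{itemize}
For $k\geq p$, statements {\rm (b)--(d)} fail even for constant
$\varepsilon$.
\end{thm}

This is proved in Section 3. Our construction needs $p>2$, and it does not
decide the corresponding question for {\em real} functions on the Hilbert
space. For vector-valued mappings on the Hilbert space, however, a much
simpler argument shows that the theorem of Eells and McAlpin has no $C^2$
version. Smooth and polynomial surjections between Banach spaces are well
known \cite{Bates, HJbook}; what matters here is stability.

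\begin{thm}\label{hilbert}
Let $Y$ be a separable infinite-dimensional Banach space with no subspace
isomorphic to $\ell_2$, for instance $c_0$ or $\ell_q$ with
$1\leq q<\infty$, $q\neq 2$. There is a continuous quadratic polynomial
$Q:\ell_2\longrightarrow Y$ with the following property. If $g$ is a $C^2$
mapping from the open unit ball of $\ell_2$ into $Y$ with
$\|D^2(g-Q)\|\leq 1/2$, then every $y$ with $\|y-g(0)\|<1/2$ is a critical
value of $g$.
\end{thm}
\begin{proof}
Write $\ell_2$ as an orthogonal sum of infinite-dimensional subspaces
$H_j$, $j\geq 1$, with projections $P_j$. Take a dense sequence $(y_j)$ in
the unit sphere of $Y$ and put $Q(x)=\sum_j\|P_jx\|^2y_j$. Since $Y$ is
not a quotient of $\ell_2$, all points are critical for $g$, and we only
have to solve $g(x)=y$.

Let $d=\|y-g(0)\|<1/2$. We construct pairwise orthogonal vectors $w_n$
with $\|w_n\|^2\leq 2^{1-n}d$ such that the points $x_0=0$,
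$x_n=w_1+\dots+w_n$ satisfy $\|y-g(x_n)\|\leq 2^{-n}d$. These points
converge to a solution $x$ with $\|x\|^2\leq 2d<1$.

Given $x_n$, put $e=y-g(x_n)$; we may assume that $e\neq 0$. Choose $j$
with $\bigl\|\,\|e\|y_j-e\bigr\|\leq\|e\|/8$. The operator $Dg(x_n)$ is
not bounded below on any infinite-dimensional subspace. So there is
$w\in H_j$, orthogonal to $w_1,\dots,w_n$, with $\|w\|^2=\|e\|$ and
$\|Dg(x_n)w\|\leq\|e\|/8$. By Taylor's formula,
    $$
    \bigl\|g(x_n+w)-g(x_n)-Dg(x_n)w-\|e\|y_j\bigr\|\leq\|e\|/4.
    $$
Therefore $\|y-g(x_n+w)\|\leq\|e\|/2$, and we take $w_{n+1}=w$.
\end{proof}

\section[Proof of the main result]{Proof of the main result}

In finite dimensions the equation $DP(x)=\xi$ has as many unknowns as
conditions. We shall build a homogeneous polynomial $P$ on $\ell_p$ for
which it behaves like an underdetermined system: it has a solution for
every $\xi$, infinitely many coordinates of the solution can be
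prescribed, and the solution depends continuously on all these data. The
coordinates are placed at the vertices of a forest, and the equation at
each vertex is solved by using the variables at its children. This
disturbs the equations at the children, but only by a fraction of what
had to be corrected, so the process converges.

The equation $DP(x)=\xi-Dh(x)$ then becomes a fixed point problem. On
$\ell_p$ the terms of degree less than $p$ in the Taylor expansion of $h$
have compact derivatives, and this allows us to use Darbo's fixed point
argument \cite{Darbo}. Finally, we add one of the free coordinates to $P$.
By Euler's identity that coordinate controls the critical value.

\begin{notation}
{\em We put $p'=p/(p-1)$ and $\N_0=\{0,1,2,\dots\}$. For a countable set
$T$ we identify $\ell_p(T)^*$ with $\ell_{p'}(T)$. If $A$ is a bounded
subset of either space, its measure of noncompactness is
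    $$
    \chi(A)=\inf_{T_0\subset T\ \mathrm{finite}}\ \sup_{x\in A}\,
    \bigl\|x|_{T\setminus T_0}\bigr\|.
    $$
It vanishes if and only if $A$ is relatively compact. It does not change
when $A$ is translated or replaced by its closed convex hull, and
$\chi(A\cup A')=\max\{\chi(A),\chi(A')\}$.}
\end{notation}

The two ingredients of the proof are the following.

\begin{prop}\label{inverse}
Let $p\geq 3$ be an integer. There are a countable set $T\supset\N_0$, a
continuous $p$-homogeneous polynomial $P$ on $X=\ell_p(T)$, and a
continuous mapping $S:\ell_p(\N_0)\times X^*\longrightarrow X$ such that:
\begin{itemize}
\item[{(a)}] $DP(S(t,\xi))=\xi$ and $S(t,\xi)|_{\N_0}=t$;
\item[{(b)}] $\|S(t,\xi)\|^p\leq 2\|t\|^p+4\|\xi\|^{p'}$;
\item[{(c)}] $\chi(S(C\times E))^p\leq 4\,\chi(E)^{p'}$ whenever $C$ is
compact and $E$ is bounded.
\end{itemize}
\end{prop}

\begin{lem}\label{condensing}
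Let $p\geq 3$ be an integer and let $B$ be a closed ball of center $0$ in
$\ell_p(T)$. Let $h$ be a $C^p$ function on a neighborhood of $B$ with
$\|D^ph\|\leq\varepsilon$ on $B$. Then
$\chi(Dh(A))\leq\varepsilon\,\chi(A)^{p-1}$ for every $A\subseteq B$.
\end{lem}

We first derive the theorem from these statements.

\medskip

\begin{center}
{\bf Proof of Theorem \ref{local}}
\end{center}

Take $X=\ell_p(T)$, $P$ and $S$ from Proposition \ref{inverse}. Let
$e_0^*$ be the functional $x\mapsto x_0$, and define
    $$
    f(x)=P(x)+x_0,\qquad \pi(x)=(x_1,x_2,\dots).
    $$
Let $h$, $\xi$, $t$ and $a$ be as in the statement. We may assume that
$h(0)=0$. Put $J=[-a,a]$, and for $(c,x)\in J\times B$ define
\begin{gather*}
s(c,x)=p'\Bigl(c-h(x)-\frac1p\,\langle\xi-Dh(x),x\rangle\Bigr),\\
\Phi(c,x)=S\bigl((s(c,x),t),\ \xi-e_0^*-Dh(x)\bigr).
\end{gather*}
Here $(s,t)$ stands for $(s,t_1,t_2,\dots)\in\ell_p(\N_0)$. The mapping
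$\Phi$ is continuous.

Suppose that $\Phi(c,x)=x$. By Proposition \ref{inverse}(a) we have
$\pi(x)=t$, $x_0=s(c,x)$ and $DP(x)=\xi-e_0^*-Dh(x)$. The last equality
says that $Dg(x)=\xi$. Together with Euler's identity
$pP(x)=\langle DP(x),x\rangle$, it gives
    $$
    g(x)=\frac{x_0}{p'}+h(x)+\frac1p\,\langle\xi-Dh(x),x\rangle=c.
    $$
It is therefore enough to find a compact connected set of solutions
$(c,x)$ of $\Phi(c,x)=x$ on which $c$ takes both values $-a$ and $a$. Its
projection to $X$ will be $\Gamma$.

Let us check that $\Phi$ maps $J\times B$ into $B$. Since $p\geq 3$ and
$p'\leq 3/2$,
    $$
    |s(c,x)|\leq\frac32\Bigl(a+\frac{r}{12}+\frac{r}{18}\Bigr)
    \leq 2a+\frac r4.
    $$
Also $\|\xi-e_0^*-Dh(x)\|\leq 2$. So Proposition \ref{inverse}(b) gives
    $$
    \|\Phi(c,x)\|\leq 2\bigl(|s(c,x)|+\|t\|\bigr)+4
    \leq \frac r2+4(1+a+\|t\|)\leq r.
    $$
The points $(s(c,x),t)$ lie on a compact segment. Thus Proposition
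\ref{inverse}(c) and Lemma \ref{condensing} show that, for every
$A\subseteq B$,
\begin{equation}\label{darbo}
\chi(\Phi(J\times A))^p\leq
4\Bigl(\frac{\chi(A)^{p-1}}{12}\Bigr)^{p'}\leq\frac13\,\chi(A)^p.
\end{equation}
Put $K_0=B$, and let $K_{i+1}$ be the closed convex hull of
$\{0\}\cup\Phi(J\times K_i)$. These sets decrease, and $\chi(K_i)\to 0$ by
\eqref{darbo}. Hence $K=\bigcap_iK_i$ is compact and convex, contains $0$,
and satisfies $\Phi(J\times K)\subseteq K$.

What remains is a form of Browder's theorem \cite{Browder} on continua of
fixed points, and we include the short argument. Let
    $$
    \Sigma=\{(c,x)\in J\times K:\Phi(c,x)=x\},\qquad
    \Sigma_\pm=\Sigma\cap\{c=\pm a\}.
    $$
Assume that no component of the compact set $\Sigma$ meets both $\Sigma_-$
and $\Sigma_+$. Since components and quasicomponents coincide in a compact
metric space, $\Sigma$ is then the disjoint union of two compact sets
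$A_-\supseteq\Sigma_-$ and $A_+\supseteq\Sigma_+$, possibly empty. Choose
a continuous function $\gamma:J\times K\longrightarrow J$ equal to $a$ on
$A_-$ and to $-a$ on $A_+$. By Schauder's theorem the mapping
$(\gamma,\Phi)$ has a fixed point $(c,x)\in J\times K$, and this point
belongs to $\Sigma$. If it lies in $A_-$, then $c=a$, so it lies in $A_+$.
If it lies in $A_+$, then $c=-a$, so it lies in $A_-$. This contradiction
shows that some component of $\Sigma$ meets both $\Sigma_-$ and
$\Sigma_+$. \qed

\medskip

\begin{center}
{\bf Proof of Proposition \ref{inverse}}
\end{center}

We measure a coordinate $s$ and a partial derivative $\tau$ together by
    $$
    V(s,\tau)=|s|^p+|\tau|^{p'}.
    $$
The whole construction rests on a finite-dimensional lemma. It says that
one partial derivative of a suitable polynomial can be given any value,
while the other variables and the other partial derivatives stay small.

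\begin{lem}\label{block}
Let $p\geq 3$ be an integer. There are $n\in\N$, a $p$-homogeneous
polynomial $q(s,z)$ on $\R\times\R^n$, and a continuous mapping
$Z:\R^2\longrightarrow\R^n$ such that, for all $(s,\tau)\in\R^2$ and
$z=Z(s,\tau)$,
    $$
    \partial_sq(s,z)=\tau\qquad\text{and}\qquad
    \sum_{i=1}^nV\bigl(z_i,\partial_{z_i}q(s,z)\bigr)\leq\frac14V(s,\tau).
    $$
\end{lem}
\begin{proof}
Consider the polynomial $\sigma(y,u)=yu^{p-1}-\frac{p-1}{p}u^p$ on $\R^2$.
We have
    $$
    \partial_y\sigma=u^{p-1},\qquad
    \partial_u\sigma=(p-1)u^{p-2}(y-u).
    $$
As $p\geq 3$, the derivative $\partial_u\sigma$ vanishes both for $u=0$
and for $u=y$. So $u$ acts as a switch with two positions, in which
$\partial_y\sigma$ equals $0$ or $y^{p-1}$. We average many switches and
move them one at a time.

For $N\in\N$ and $v=(v_{\pm1},\dots,v_{\pm N})\in\R^{2N}$ put
    $$
    \sigma_N(y,v)=\frac1N\sum_{i=1}^N
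    \bigl(\sigma(y,v_i)-\sigma(y,v_{-i})\bigr).
    $$
The continuous functions
    $$
    \theta_i(\lambda)=
    \bigl(\min\{1,\max\{0,N\lambda-i+1\}\}\bigr)^{1/(p-1)},
    \qquad 1\leq i\leq N,
    $$
satisfy $\frac1N\sum_i\theta_i(\lambda)^{p-1}=\max\{\lambda,0\}$ for
$|\lambda|\leq 1$, and at most one of the $2N$ numbers
$\theta_i(\pm\lambda)$ lies in $(0,1)$. For $y>0$ and $|\tau|\leq y^{p-1}$
define $\beta(y,\tau)\in[0,y]^{2N}$ by
    $$
    \beta_{\pm i}(y,\tau)=y\,\theta_i(\pm\tau/y^{p-1}).
    $$
At the point $(y,\beta(y,\tau))$ the following hold:
\begin{itemize}
\item[{(i)}] $\partial_y\sigma_N=\tau$;
\item[{(ii)}] at most one of the derivatives
$\partial_{v_{\pm i}}\sigma_N$ is nonzero, and its absolute value is at
most $(p-1)y^{p-1}/N$.
\end{itemize}

To remove the restrictions on $(y,\tau)$ we introduce one more real
variable $\alpha$ and set
    $$
    q_0(s,\alpha,v,w)=\sigma_N(s+\alpha,v)+\sigma_N(\alpha,w).
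    $$
Given $(s,\tau)\neq(0,0)$, let $\rho=V(s,\tau)^{1/p}$. Then $|s|\leq\rho$
and $|\tau|\leq\rho^{p-1}$, and both $s+2\rho$ and $2\rho$ lie in
$[\rho,3\rho]$. So we can define
    $$
    Z_0(s,\tau)=\bigl(2\rho,\ \beta(s+2\rho,\tau),\
    \beta(2\rho,-\tau)\bigr)\in[0,3\rho]^{4N+1}.
    $$
With $Z_0(0,0)=0$ this mapping is continuous on $\R^2$. At the point
$(s,Z_0(s,\tau))$ we have $\partial_sq_0=\tau$ and
$\partial_\alpha q_0=\tau-\tau=0$ by (i). By (ii), at most two of the
remaining partial derivatives are nonzero, and they are bounded by
$(p-1)(3\rho)^{p-1}/N$.

Finally we rescale. Let $n=4N+1$, $q(s,z)=q_0(s,N^{1/2}z)$ and
$Z=N^{-1/2}Z_0$. For $z=Z(s,\tau)$ we still have $\partial_sq(s,z)=\tau$,
and
    $$
    \sum_{i=1}^nV\bigl(z_i,\partial_{z_i}q(s,z)\bigr)\leq
    3^p\Bigl(\frac{4N+1}{N^{p/2}}+\frac{2(p-1)^{p'}}{N^{p'/2}}\Bigr)
    V(s,\tau).
    $$
Since $p>2$, the coefficient of $V(s,\tau)$ is less than $1/4$ for large
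$N$.
\end{proof}

Fix $n$, $q$ and $Z$ as in the lemma. Let $T$ be the set of finite
sequences $\nu=(j,i_1,\dots,i_d)$ with $j\in\N_0$, $d\geq 0$ and
$i_1,\dots,i_d\in\{1,\dots,n\}$. The sequences with $d=0$ are the {\em
roots}, and we identify them with the elements of $\N_0$. The {\em
children} $\nu1,\dots,\nu n$ of $\nu$ are obtained by appending one entry.
Let $L_k$ be the finite set of sequences with $j+d=k$. It consists of the
root $k$ and the children of the elements of $L_{k-1}$. For $x\in\R^T$
write $x_{\nu*}=(x_{\nu1},\dots,x_{\nu n})$, and define
    $$
    P(x)=\sum_{\nu\in T}q(x_\nu,x_{\nu*}),\qquad x\in X=\ell_p(T).
    $$
H\"older's inequality, applied to each monomial of $q$, shows that $P$ is
a continuous $p$-homogeneous polynomial. Its partial derivatives at a root
$j$ and at a child $\mu=\nu i$ are
\begin{equation}\label{partials}
\partial_jP(x)=\partial_sq(x_j,x_{j*}),\qquad
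\partial_\mu P(x)=\partial_sq(x_\mu,x_{\mu*})
+\partial_{z_i}q(x_\nu,x_{\nu*}).
\end{equation}

Given $t\in\ell_p(\N_0)$ and $\xi\in\ell_{p'}(T)$, we define numbers
$x_\nu$ and $\tau_\nu$ recursively. At the roots, $x_j=t_j$ and
$\tau_j=\xi_j$. Once $x_\nu$ and $\tau_\nu$ are known, we put
    $$
    x_{\nu*}=Z(x_\nu,\tau_\nu),\qquad
    \tau_{\nu i}=\xi_{\nu i}-\partial_{z_i}q(x_\nu,x_{\nu*}).
    $$
Let $S(t,\xi)=(x_\nu)_{\nu\in T}$. Each coordinate of $S$ is a continuous
function of $(t,\xi)$. Since $p'\leq 2$, we have
$|u+v|^{p'}\leq 2|u|^{p'}+2|v|^{p'}$, and the lemma gives
    $$
    \sum_{i=1}^nV(x_{\nu i},\tau_{\nu i})\leq
    \frac12V(x_\nu,\tau_\nu)+2\sum_{i=1}^n|\xi_{\nu i}|^{p'}.
    $$
Put
    $$
    M_k=\sum_{\nu\in L_k}V(x_\nu,\tau_\nu),\qquad
    d_k=|t_k|^p+2\sum_{\nu\in L_k}|\xi_\nu|^{p'},
    $$
and $M_{-1}=0$. Then $M_k\leq\frac12M_{k-1}+d_k$, and so
$M_k\leq\sum_{j\leq k}2^{j-k}d_j$. Summing over $k$ we get
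$\sum_kM_k\leq 2\sum_jd_j$. This proves that $S(t,\xi)\in X$ and that (b)
holds. Since $\partial_sq(x_\nu,x_{\nu*})=\tau_\nu$ for every $\nu$,
property (a) follows from \eqref{partials}.

Summing instead over $k\geq 2l$, we obtain
\begin{equation}\label{tails}
\sum_{k\geq 2l}\ \sum_{\nu\in L_k}|x_\nu|^p\leq
2^{1-l}\sum_{j<l}d_j+2\sum_{j\geq l}d_j.
\end{equation}
Let $(t,\xi)$ range over $C\times E$, with $C$ compact and $E$ bounded,
and let $l\to\infty$. The first term on the right of \eqref{tails} tends
to zero uniformly, and the supremum of the second tends to
$4\chi(E)^{p'}$. This is (c). In particular $S$ maps convergent sequences
to relatively compact ones. As its coordinates are continuous, $S$ is
continuous. \qed

\medskip

\begin{center}
{\bf Proof of Lemma \ref{condensing}}
\end{center}

We identify $T$ with $\N$. From now on $Q_n$ denotes the projection of
$\ell_p$ which replaces the first $n$ coordinates by zero. A theorem of
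Pe{\l}czy\'nski \cite{Pel} (see also \cite{AF}) states that, for
$1\leq j<p$, every continuous $j$-linear form on $\ell_p$ is jointly
weakly sequentially continuous. We use it in the following form.

\begin{fact}\label{pitt}
If $1\leq j<p$ and $L$ is a continuous $j$-linear form on $\ell_p$, then
$\|L(\cdot,\dots,\cdot,Q_n\,\cdot)\|\to 0$ as $n\to\infty$. The
convergence is uniform for $L$ in a norm compact set.
\end{fact}
\begin{proof}
Otherwise $L(x_1^n,\dots,x_{j-1}^n,Q_nx_j^n)$ stays away from zero along a
subsequence, for suitable unit vectors $x_i^n$. Along a further
subsequence all the arguments converge weakly, and the last one has limit
$0$. This contradicts Pe{\l}czy\'nski's theorem. The uniformity follows
from $\|Q_n\|\leq 1$.
\end{proof}

Let $\rho>\chi(A)$. The sets $(I-Q_n)A$ are relatively compact subsets of
$B$, so $A$ is covered by finitely many balls of radius $\rho$ with
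centers in $B$. If $u$ is one of these centers and $u+w\in A$ with
$\|w\|\leq\rho$, Taylor's formula gives
    $$
    \Bigl\|Dh(u+w)-\sum_{j=1}^{p-1}\frac{1}{(j-1)!}\,
    D^jh(u)(w,\dots,w,\cdot)\Bigr\|\leq\varepsilon\rho^{p-1}.
    $$
Applying Fact \ref{pitt} to the finitely many forms $D^jh(u)$, we get
    $$
    \limsup_{n\to\infty}\ \sup_{x\in A}\|Dh(x)\circ Q_n\|\leq
    \varepsilon\rho^{p-1}.
    $$
Thus $\chi(Dh(A))\leq\varepsilon\rho^{p-1}$, and we let $\rho$ decrease to
$\chi(A)$. \qed

\section[Proof of the approximation theorem]{Proof of the approximation
theorem}

In this section $p$ is even and $X=\ell_p$, so that $\|x\|^p$ is a
polynomial. We give $\R^m$ the maximum norm and write $B(y,\rho)$ for an
open ball. In \cite{AC, ADG} critical points are removed by composing with
deleting diffeomorphisms, which gives no estimate on the derivatives. We
use an additive perturbation instead. First we replace the given mapping
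by one which depends on the distant coordinates only through the norm.
Then we add small functions of those coordinates whose derivatives cannot
be cancelled by such a dependence.

\begin{defn}
{\em A $C^\infty$ mapping $g$ with values in $\R^m$ is of {\em finite
type} on an open set $\Omega$ if there are $N\in\N$ and a bounded function
$A_g:\Omega\longrightarrow\R^m$ such that
\begin{equation}\label{type}
\partial_jg(x)=A_g(x)\,x_j^{p-1}\qquad(x\in\Omega,\ j>N).
\end{equation}
It is {\em locally of finite type} if this holds on a neighborhood of each
point.}
\end{defn}

The coordinates, the functions $\|Q_nx\|^p$, and the functions $\|x-y\|^p$
with $y$ finitely supported are of finite type on $X$. The property of
being locally of finite type is preserved by finitely supported
translations, by composition with smooth functions of finitely many
variables, and by locally finite sums. We denote by $\mathcal{C}$ the
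algebra generated by the constants and the functions $\theta(\|x-y\|^p)$,
where $y$ is finitely supported and $\theta\in C^\infty(\R)$ has compact
support. Each member of $\mathcal{C}$ is bounded, has bounded derivatives
of every order, and is of finite type on $X$. Functions of finitely many
coordinates and of the norm are also used in \cite{AC, Wang}.

\begin{prop}\label{finite type}
Let $U\subseteq X$ be open, $f\in C^\infty(U,\R^m)$, and let
$\varepsilon:U\longrightarrow(0,+\infty)$ be continuous. There is a
mapping $g:U\longrightarrow\R^m$, locally of finite type, with
$\|D^j(g-f)(x)\|\leq\varepsilon(x)$ for all $x\in U$ and $0\leq j<p$.
\end{prop}

\begin{lem}\label{no solution}
For all $M,\delta>0$ there is $b\in C^\infty(X)$ such that
$\|D^jb\|\leq\delta$ on $X$ for $0\leq j<p$, and the system
\begin{equation}\label{system}
\partial_jb(w)+A\,w_j^{p-1}=0\qquad(j\in\N)
\end{equation}
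has no solution with $w\in X$ and $|A|\leq M$.
\end{lem}

As before, we postpone the proofs of these two statements.

\medskip

\begin{center}
{\bf Proof of Theorem \ref{sharp}}
\end{center}

Clearly (b) implies (c) and (d). Suppose that $k\geq p$, and apply
Corollary \ref{targets} with $Z=\R^{m-1}$. Choose an affine isomorphism
$\Lambda:X\longrightarrow Z\times\ell_p$ such that $\Lambda(U)$ contains
$\{\|z\|<2,\ \|x\|<17\}$. Every mapping which is uniformly $C^p$-close to
$F\circ\Lambda$ on $U$ has a neighborhood of $0$ among its critical
values. So (c) and (d) fail, with constant $\varepsilon$.

It remains to prove (b) for $k=p-1$. By Proposition \ref{finite type} it
is enough to approximate a mapping $g$ which is locally of finite type.
Write $U=\bigcup_{i\geq 1}B(y_i,\rho_i)$, where the $y_i$ are finitely
supported and, on each of these balls, $g$ is of finite type and
$\varepsilon$ has a positive lower bound. Shrinking the balls by factors
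that increase to $1$, as in \cite{AC}, we put
    $$
    \Omega_n=\bigcup_{i\leq n}B\bigl(y_i,(1-2^{-n})\rho_i\bigr),
    \qquad n\geq 1.
    $$
These open sets increase to $U$. On each of them $g$ is of finite type and
$\varepsilon$ has a positive lower bound. There is $\eta_n\in\mathcal{C}$
which equals $1$ on $\Omega_n$ and $0$ off $\Omega_{n+1}$: take
$1-\prod_{i\leq n}(1-\gamma_{i,n})$, where $\gamma_{i,n}\in\mathcal{C}$
equals $1$ on the $i$-th ball of $\Omega_n$ and $0$ off the $i$-th ball of
$\Omega_{n+1}$. For $n\leq 0$ let $\Omega_n=\emptyset$ and $\eta_n=0$. The
function $\omega_n=\eta_n-\eta_{n-2}$, $n\geq 1$, equals $1$ on
$\Omega_n\setminus\Omega_{n-1}$, and it vanishes on $\Omega_{n-2}$ and off
$\Omega_{n+1}$.

Choose $N_n$ so large that \eqref{type} holds with $N=N_n$ for
$\omega_1,\dots,\omega_{n+1}$ on $X$ and for $g$ on $\Omega_n$. Let $M_n$
be a bound for $\|A_g\|$ on $\Omega_n$. Take pairwise disjoint infinite
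sets
    $$
    I_{n,i}\subset\{j\in\N:j>N_n\}\qquad(n\geq 1,\ 1\leq i\leq m),
    $$
and identify each $\ell_p(I_{n,i})$ with $X$. Let $b_n$ be given by Lemma
\ref{no solution} for $M=m(M_n+1)$ and some $\delta_n>0$. Define
    $$
    \beta_n(x)=\bigl(b_n(x|_{I_{n,1}}),\dots,b_n(x|_{I_{n,m}})\bigr),
    \qquad \psi=g+\sum_{n=1}^\infty\omega_n\beta_n.
    $$
On $\Omega_n$ only the first $n+1$ terms of the series can be nonzero, so
$\psi$ is of class $C^\infty$. We take $\delta_n$ so small that, on $U$,
    $$
    |A_{\omega_n}|\,\|\beta_n\|\leq 2^{-n}\qquad\text{and}\qquad
    \|D^j(\omega_n\beta_n)\|\leq 2^{-n}\varepsilon\quad(0\leq j<p).
    $$
Then $\psi$ approximates $g$ as required.

Suppose that $x$ is a critical point of $\psi$, and let $n$ be such that
$x\in\Omega_n\setminus\Omega_{n-1}$. There is a nonzero $\lambda\in\R^m$
with $\lambda\cdot D\psi(x)=0$, and we may assume that
$\|\lambda\|=\lambda_i=1$ for some $i$. For every $j\in I_{n,i}$ we get
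    $$
    0=\lambda\cdot\partial_j\psi(x)=
    \partial_jb_n(x|_{I_{n,i}})+A\,x_j^{p-1},
    $$
where
    $$
    A=\lambda\cdot\Bigl(A_g(x)+\sum_{l\leq n+1}A_{\omega_l}(x)\beta_l(x)
    \Bigr).
    $$
The number $A$ does not depend on $j$, and $|A|\leq m(M_n+1)$. This
contradicts the choice of $b_n$. \qed

\medskip

\begin{center}
{\bf Proof of Proposition \ref{finite type}}
\end{center}

We begin with a local statement. The truncation in its proof is a variant
of the one of Moulis \cite{Moulis} (see also \cite{GB}). We insert a delay
in it, so that Fact \ref{pitt} controls the higher derivatives.

\begin{lem}\label{truncation}
Let $B$ be a closed ball with finitely supported center. Let $f$ be a
$C^\infty$ mapping from a neighborhood of $B$ into $\R^m$, with
$\|D^pf\|\leq L$ on $B$. For every $\delta>0$ there is a mapping $\varphi$,
locally of finite type on the interior of $B$, with
$\|D^j(\varphi-f)\|\leq\delta$ there for $0\leq j<p$.
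\end{lem}
\begin{proof}
We may assume that the center is $0$. Fix a smooth function
$\theta:\R\longrightarrow[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$
on $[1,+\infty)$. The letter $C$ will denote constants depending only on
$p$ and $\theta$. Let $0<r\leq 1$. The sets $B\cap\ker Q_n$ are compact,
so Fact \ref{pitt} provides integers $0=n_0<n_1<\cdots$ such that
\begin{equation}\label{delay}
\|D^lf(u)(\cdot,\dots,\cdot,Q_{n_{i+1}}\cdot)\|\leq r^p
\qquad(u\in B\cap\ker Q_{n_i},\ 1\leq l<p).
\end{equation}
Put $\theta_i(x)=\theta(\|Q_{n_i}x\|^p/r^p)$, and note that
$\|D^j\theta_i\|\leq Cr^{-j}$ for $j<p$. Define
    $$
    W(x)=\sum_{i=0}^\infty\theta_i(x)\,(Q_{n_{i+1}}-Q_{n_{i+2}})x,
    \qquad \Psi(x)=x-W(x),\qquad \varphi=f\circ\Psi.
    $$
The mapping $\Psi$ multiplies each coordinate by a number in $[0,1]$, so
it maps $B$ into $B$. Each point has a neighborhood on which $\theta_i=1$
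for all large $i$. On that neighborhood $\Psi$ has finitely many nonzero
coordinates, each locally of finite type. Hence $\varphi$ is smooth and
locally of finite type.

Fix $x$ in the interior of $B$, and let $i$ be the least index with
$\|Q_{n_i}x\|\leq r$. The functions $\theta_0,\dots,\theta_{i-1}$ vanish
near $x$, so $W=Q_{n_{i+1}}W$ near $x$. The terms of $W$ have disjoint
supports, and therefore Leibniz's rule gives
\begin{equation}\label{W}
\|D^jW(x)\|\leq Cr^{-j}\|Q_{n_i}x\|+Cr^{1-j}\leq Cr^{1-j}
\qquad(0\leq j<p).
\end{equation}
Let $u=x-Q_{n_i}x$. Both $x$ and $\Psi(x)$ are within distance $r$ of $u$.
Write $f=f_0+f_1$, where $f_0$ is the Taylor polynomial of degree $p-1$ of
$f$ at $u$. At the points $x$ and $\Psi(x)$ we have
$\|D^lf_1\|\leq Lr^{p-l}$ for $0\leq l<p$. By the chain rule and
\eqref{W},
    $$
    \|D^j(f_1\circ\Psi-f_1)(x)\|\leq CLr^{p-j}\qquad(0\leq j<p).
    $$
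On the other hand, $f_0(\Psi(z))-f_0(z)$ is a linear combination, with
universal coefficients, of terms $D^lf(u)(v_1,\dots,v_{l-1},W(z))$, where
$1\leq l<p$ and each of $v_1,\dots,v_{l-1}$ is $z-u$ or $W(z)$. By
\eqref{delay} and \eqref{W}, the $j$-th derivative of such a term at $z=x$
has norm at most $Cr^{p+l-j}$. Altogether
$\|D^j(\varphi-f)(x)\|\leq C(L+1)r$ for $0\leq j<p$, and it suffices to
take $r$ small.
\end{proof}

Now cover $U$ by balls $B(y_i,\rho_i/2)$, $i\geq 1$, with finitely
supported centers. We choose them so that the closure of $B(y_i,\rho_i)$
lies in $U$ and, on this closure, $D^pf$ is bounded and $\varepsilon$ has
a positive lower bound. Take $\gamma_i\in\mathcal{C}$ with values in
$[0,1]$, equal to $1$ on $B(y_i,\rho_i/2)$ and to $0$ off
$B(y_i,3\rho_i/4)$. The functions
$\kappa_i=\gamma_i\prod_{l<i}(1-\gamma_l)$ belong to $\mathcal{C}$ and
form a locally finite partition of unity on $U$. Since the derivatives of
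$\kappa_i$ are bounded, Lemma \ref{truncation} gives mappings $\varphi_i$,
locally of finite type on $B(y_i,\rho_i)$, such that
    $$
    \|D^j(\kappa_i(\varphi_i-f))\|\leq 2^{-i}\varepsilon
    \qquad(0\leq j<p).
    $$
The mapping $g=\sum_i\kappa_i\varphi_i$ has the required properties. \qed

\medskip

\begin{center}
{\bf Proof of Lemma \ref{no solution}}
\end{center}

Since $p'>1$, for each $l\geq 1$ there is $N_l\in\N$ with
$2N_l((l+1)/N_l)^{p'}\leq 2^{-l}$. Consider the pairs $(i/N_l,1/N_l)$,
where $i$ is an integer with $|i|/N_l\leq l/(l+1)$. List them, for
$l=1,2,\dots$, in one sequence $(s_j,a_j)$. Then $|s_j|<1$, $a_j>0$, and:
\begin{itemize}
\item[{(i)}] $\sum_j\bigl(a_j/(1-|s_j|)\bigr)^{p'}\leq 1$;
\item[{(ii)}] if $|\lambda|<1$, then $|\lambda+s_j|\leq a_j$ for
infinitely many $j$.
\end{itemize}
Define a continuous polynomial on $X$ by
    $$
    u(w)=\sum_{j=1}^\infty\Bigl(\frac{s_j}{p}\,w_j^p+a_jw_j\Bigr).
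    $$
Suppose that $w\in X$ and $\lambda\in\R$ satisfy
$\partial_ju(w)+\lambda w_j^{p-1}=0$ for all $j$, that is,
\begin{equation}\label{multiplier}
(\lambda+s_j)\,w_j^{p-1}=-a_j\qquad(j\in\N).
\end{equation}
If $|\lambda|<1$, then (ii) gives $|w_j|\geq 1$ for infinitely many $j$,
which is impossible. So $|\lambda|\geq 1$. It follows that
$|\lambda+s_j|\geq 1-|s_j|$, and then $\|w\|\leq 1$ by (i).

Take a smooth function $\theta:\R\longrightarrow(0,+\infty)$ with
$\theta(t)=1$ for $t\leq 2$ and $\theta(t)=e^{-t}$ for large $t$. The
function $b_0(w)=\theta(\|w\|^p)u(w)$ is bounded and has bounded
derivatives of every order. If $(w,A)$ solves \eqref{system} for $b_0$,
then \eqref{multiplier} holds with
    $$
    \lambda=\frac{A+p\,\theta'(\|w\|^p)\,u(w)}{\theta(\|w\|^p)}.
    $$
Hence $\|w\|\leq 1$, so that $\lambda=A$, and $|A|\geq 1$.

Finally put $b(w)=2Mr^pb_0(w/r)$ with $r>0$. If $(w,A)$ solves
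\eqref{system} for $b$, then $(w/r,A/(2M))$ solves it for $b_0$, and so
$|A|\geq 2M$. Moreover $\|D^jb\|\leq 2Mr^{p-j}\sup\|D^jb_0\|$, which is at
most $\delta$ for all $j<p$ when $r$ is small. \qed

\end{document}
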